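\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\Gal}{\operatorname{Gal}}

\title{Non-isomorphic pro-$p$ groups with isomorphic $p$-adic group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime $p$ there are non-isomorphic pro-$p$ groups $G$ and $H$ with
$\Zp[[G]]\cong\Zp[[H]]$. They have weight $\aleph_1$ and can be chosen to be
virtually free, or to be absolute Galois groups. A finitely generated virtually
free pro-$p$ group, in contrast, is determined by its completed group ring.
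\end{abstract}

\section{Introduction}

In this paper we give a negative solution of the isomorphism problem for
completed $p$-adic group rings of pro-$p$ groups. Isomorphisms of such rings are
understood to be isomorphisms of topological $\Zp$-algebras.

\begin{theorem}\label{main}
For every prime $p$ there are non-isomorphic pro-$p$ groups $G$ and $H$ of weight
$\aleph_1$ with $\Zp[[G]]\cong\Zp[[H]]$. One can arrange either of the following:
\begin{enumerate}
\item[(a)] $G$ and $H$ are split extensions of free pro-$p$ groups by
$C_p\times C_p$;
\item[(b)] $G$ and $H$ are torsion free and are absolute Galois groups of fields
of characteristic zero.
\end{enumerate}
\end{theorem}

This cannot happen for finite $p$-groups, by the theorem of K.\,Roggenkamp and
L.\,Scott \cite{RS}. A.\,Weiss \cite{W} strengthened their theorem by means of his
criterion for permutation lattices: for a finite $p$-group $Q$, every finite group
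of units of augmentation one in $\Zp Q$ is conjugate to a subgroup of $Q$.
Conjugacy of group bases plainly fails for infinite pro-$p$ groups, since the
completed group ring of $\Zp$ is a power series ring. Whether the isomorphism type
of the group is still determined has, as far as we know, remained open. The
counter-examples of M.\,Hertweck \cite{He1} to the integral isomorphism problem
have order divisible by two primes. Those of D.\,Garc\'{\i}a-Lucas, L.\,Margolis
and \'A.\,del R\'{\i}o \cite{GMR} are $2$-groups, but their isomorphism is defined
over $\mathbf{F}_2$ and does not lift to $\mathbf{Z}_2$.

For a pro-$p$ group $G$ the ring $\Zp[[G]]$ is a single block with defect group
$G$ (see \cite{EM} for blocks of profinite groups). So Theorem \ref{main} also
shows that the profinite analogue of Scott's question \cite{Sc}, whether a
$p$-adic block determines its defect group, has a negative answer.

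Our groups are not second countable, and we do not settle the problem for
arbitrary second countable, or finitely generated, pro-$p$ groups. For finitely
generated groups we prove two results. The first one says that no example as in
(a) is finitely generated.

\begin{theorem}\label{positive}
Let $G$ be a finitely generated virtually free pro-$p$ group and $H$ any pro-$p$
group. If $\Zp[[G]]\cong\Zp[[H]]$, then $G\cong H$.
\end{theorem}

The second one says that this breaks down for finite extensions of such groups. It
should be compared with the $F^*$-theorem of Roggenkamp and Scott (see
\cite{He2}), a rigidity theorem for finite groups having a normal $p$-subgroup
that contains its centralizer.

\begin{theorem}\label{virtual}
For every prime $p$ there are non-isomorphic finitely generated profinite groups
$G_0$ and $G_1$ with $\Zp[[G_0]]\cong\Zp[[G_1]]$, each having an open normal
virtually free pro-$p$ subgroup with trivial centralizer.
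\end{theorem}

Theorem \ref{positive} follows from Weiss' theorem and a fixed point argument of
D.\,Coleman \cite{C}, which replaces a unit conjugating one finite $p$-subgroup to
another by a group element. The examples come from the failure of that argument
for groups that are not $p$-groups. In the free pro-$p$ group on $p+1$ letters the
average of the letters is a unit fixed by the symmetric group, while no
non-trivial group element is fixed. Conjugating a free factor by this unit gives
Theorem \ref{virtual}. (Twisting by a unit in order to obtain isomorphic group
rings of infinite groups goes back to M.\,Mazur \cite{Ma}.) The symmetric group
does not fit into a pro-$p$ group. For Theorem \ref{main} we therefore use it only
in the transition maps of an inverse system of free products, and distinguish the
limits by the existence of a continuous section. A missing continuous section is
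also the source of the example of W.\,Herfort and P.\,Zalesskii in \cite{HZ1}.

Subgroups are closed, homomorphisms are continuous, $\amalg$ is the free pro-$p$
product and $x^y=y^{-1}xy$. Our general reference is \cite{RZ}.

\section{Preliminary results}

Write $\Lambda(G):=\Zp[[G]]$. When $G$ is pro-$p$, the elements of augmentation
one in $\Lambda(G)$ form a pro-$p$ group $V(G)$. Every homomorphism $G\to V(H)$
extends uniquely to a homomorphism $\Lambda(G)\to\Lambda(H)$. The functor
$\Lambda$ preserves inclusions and limits of surjective inverse systems.

\begin{theorem}[{\cite[Section 9.1]{RZ}, \cite{HR}}]\label{products}
Let $G=\coprod_{i=1}^nG_i$ be a free pro-$p$ product.
\begin{enumerate}
\item[(i)] If $G_i\cap G_j^g\ne1$, then $i=j$ and $g\in G_i$.
\item[(ii)] Subgroups $H_i\le G_i$ generate their free pro-$p$ product.
\item[(iii)] A finitely generated subgroup $U$ of $G$ is the free pro-$p$ product
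of a free pro-$p$ group and the groups $U\cap G_i^g$, where for each $i$ the
element $g$ runs through suitable representatives of $G_i\backslash G/U$.
\end{enumerate}
\end{theorem}

By (iii), a finitely generated abelian subgroup of $G$ which is not isomorphic to
$\Zp$ is conjugate into a factor.

\begin{lemma}\label{copies}
Let $M$ be a finitely generated pro-$p$ group and $F$ the free pro-$p$ group on
$t_1,\dots,t_n$. Then the subgroups $M,M^{t_1},\dots,M^{t_n}$ of $M\amalg F$
generate their free pro-$p$ product.
\end{lemma}

\begin{proof}
Let $U$ be the kernel of $M\amalg F\to F/\Phi(F)$. The given subgroups are
conjugate in $U$ to $n+1$ different factors in the decomposition of $U$ from
Theorem \ref{products}(iii). Conjugating each factor by some element of $U$
defines an endomorphism of $U$ which is the identity modulo $\Phi(U)$. As $U$ is
finitely generated, this endomorphism is an automorphism.
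\end{proof}

\begin{theorem}[A.\,Weiss \cite{W}]\label{weiss}
Let $H$ be a pro-$p$ group. Every finite subgroup $D$ of $V(H)$ is conjugate in
$V(H)$ to a subgroup of $H$.
\end{theorem}

It suffices to know this for finite $H$. Indeed, for each open normal subgroup $N$
the elements of $V(H)$ that conjugate the image of $D$ in $V(H/N)$ into $H/N$ then
form a non-empty closed set, and these sets decrease with $N$.

Write $H/\Phi(H)$ additively, and let $\tau:\Lambda(H)\to H/\Phi(H)$ be the
continuous linear extension of the projection. Its restriction to $V(H)$ is a
group homomorphism. We need the following refinement of Coleman's lemma \cite{C}.

\begin{lemma}\label{coleman}
Let $a,b:D\to H$ be homomorphisms from a finite $p$-group to a pro-$p$ group, and
let $v\in V(H)$ satisfy $a(d)^v=b(d)$ for all $d\in D$. Then there is $h\in H$
with $\tau(h)=\tau(v)$ and $a(d)^h=b(d)$ for all $d\in D$.
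\end{lemma}

\begin{proof}
By compactness we may take $H$ finite. Let $d\in D$ act on the set $H$ by
$x\mapsto a(d)^{-1}xb(d)$, and let $Y$ be the set of fixed points. The
coefficients of $v=\sum v_xx$ are constant on orbits. So is $\tau$, because
$\tau a=\tau b$. The orbits outside $Y$ have length divisible by $p$, and hence
\[
\sum_{x\in Y}v_x\equiv1\pmod p,\qquad \tau(v)=\sum_{x\in Y}v_x\tau(x).
\]
Thus $Y$ is not empty, and so it is a coset of $C_H(a(D))$. Then $\tau(Y)$ is an
affine subspace of $H/\Phi(H)$, and the two formulas show that it contains
$\tau(v)$.
\end{proof}

Call a pro-$p$ group \emph{realizable} if it is the absolute Galois group of a
field of characteristic zero. Subgroups of realizable groups are realizable. If
$L$ has characteristic zero, then
$\Gal(L((x)))\cong\hat{\mathbf{Z}}(1)\rtimes\Gal(L)$. In particular $\Zp^n$ is
realizable.

\begin{theorem}[{\cite[Corollary 23.1.2]{FJ}, \cite[Lemma 1.3]{EH}}]\label{galois}
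Free pro-$p$ groups are realizable. A free pro-$p$ product of finitely many
realizable groups is realizable.
\end{theorem}

\section{Twisting by a unit}

Let $\Omega$ be a set of $p+1$ elements, $\Gamma$ its symmetric group, and $F$ the
free pro-$p$ group on $\Omega$ with the permutation action of $\Gamma$. Fix
$y\in\Omega$ and put
\[
A:=\gp{x^{-1}x'\mid x,x'\in\Omega},\qquad T:=yA .
\]
Then $F=A\amalg\gp y$. The coset $T$ contains $\Omega$, so both $A$ and $T$ are
$\Gamma$-invariant.

\begin{lemma}\label{nofixed}
The group $\Gamma$ has no fixed point in $T$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a $p$-cycle fixing $x\in\Omega$, and let $x'\in\Omega$ be
different from $x$. Then
$F\rtimes\gp\sigma=(\gp\sigma\times\gp x)\amalg\gp{x'}$. By Theorem
\ref{products}(i) the fixed subgroup of $\sigma$ in $F$ is $\gp x$. Since $x$ is
arbitrary, $\Gamma$ fixes only the identity of $F$, which is not in $T$.
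\end{proof}

Let $K$ be $C_p$ or $\Zp^2$, and let $K'$ be a copy of $K$. Form
$W:=F\amalg K\amalg K'$, with $\Gamma$ acting trivially on $K$ and $K'$, and
consider the subgroups
\[
W_0:=A\amalg K\amalg K',\qquad W_1:=A\amalg K^y\amalg K'.
\]
The second one is indeed a free product, being the image of $W_0$ under the
automorphism of $W$ that conjugates $K$ by $y$ and fixes $F$ and $K'$. Both are
$\Gamma$-invariant, since $K^x=(K^y)^{y^{-1}x}$ for $x\in\Omega$. So is the coset
$yW_1$. Let $\pi:W\to F$ be the retraction killing $K$ and $K'$. It commutes with
$\Gamma$, and $\pi(yW_1)=T$.

Now take the unit
\[
u:=\frac1{p+1}\sum_{x\in\Omega}x\ \in V(F).
\]
Let $\theta$ be the endomorphism of $\Lambda(W)$ that fixes $F$ and $K'$
elementwise and sends $k\in K$ to $k^u$.

\begin{proposition}\label{theta}
The map $\theta$ is an automorphism, it commutes with $\Gamma$, and it maps
$\Lambda(W_0)$ onto $\Lambda(W_1)$.
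\end{proposition}

\begin{proof}
Since $\theta$ fixes $u$, the same definition with $u^{-1}$ in place of $u$ gives
its inverse. It commutes with $\Gamma$ because $\Gamma$ fixes $u$. The element
$u_1:=y^{-1}u$ belongs to $V(A)$. Therefore, for $k\in K$,
\[
\theta(k)=(k^y)^{u_1}\in\Lambda(W_1),\qquad
\theta^{-1}(k^y)=k^{u_1^{-1}}\in\Lambda(W_0).\qedhere
\]
\end{proof}

Next we attach to $W_1$ an invariant with values in $T$.

\begin{definition}
A subgroup of a pro-$p$ group is \emph{$K$-maximal} if it is maximal among the
subgroups isomorphic to $K$. A \emph{frame} of $W_0$, of $W_1$ or of
$K\amalg K'$ is an unordered pair of non-conjugate $K$-maximal subgroups.
\end{definition}

The group $K$ is abelian and not free. So, by Theorem \ref{products}, each of
these three groups has exactly two conjugacy classes of $K$-maximal subgroups,
represented by its two free factors isomorphic to $K$. In particular every frame
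of $W_1$ can be written as
\begin{equation}\label{frame}
\{K^{ve},K'^{\,e}\}\qquad\text{with } v\in yW_1,\ e\in W_1 .
\end{equation}
We call $\pi(v)\in T$ the \emph{position} of the frame.

\begin{lemma}\label{position}
The position is well defined and depends only on the conjugacy class of the frame
in $W_1$. An element $\gamma\in\Gamma$ takes a frame of position $w$ to a frame of
position $\gamma(w)$.
\end{lemma}

\begin{proof}
In $W$ the subgroups $K$ and $K'$ are self-normalizing and not conjugate. Hence
the frame \eqref{frame} determines the cosets $Kve$ and $K'e$. It thus determines
the double coset $KvK'$, and with it $\pi(v)$. Conjugation of the frame changes
only $e$. Applying $\gamma$ replaces $v,e$ by $\gamma(v),\gamma(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{virtual}]
Take $K=C_p$ and $G_i:=W_i\rtimes\Gamma$. Proposition \ref{theta} gives
$\Lambda(G_0)\cong\Lambda(G_1)$. The groups $W_i$ are finitely generated and
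virtually free. They have trivial centre, and $\Gamma$ acts faithfully on their
quotient $A/[A,A]$, so that $C_{G_i}(W_i)=1$.

The orbits on $\Omega$ of a normal $p$-subgroup of $\Gamma$ have a common length
dividing $p+1$, so such a subgroup is trivial. Hence $W_i$ is the largest normal
pro-$p$ subgroup of $G_i$, and an isomorphism $G_0\to G_1$ would map $W_0$ onto
$W_1$. The $W_0$-conjugacy class of the frame $\{K,K'\}$ is invariant under $G_0$.
Its image would be a $\Gamma$-invariant conjugacy class of frames of $W_1$. By
Lemma \ref{position} its position would be fixed by $\Gamma$, against Lemma
\ref{nofixed}.
\end{proof}

\section{Proof of the main result}

We treat the two cases together, putting
\[
(Z,K):=(C_p,C_p)\ \text{ in case (a)},\qquad
(Z,K):=(\Zp,\Zp^2)\ \text{ in case (b)}.
\]
Set $P:=Z\times K$ and
\[
E:=Z\times W,\quad E_0:=Z\times W_0,\quad E_1:=Z\times W_1,\quad
E_\infty:=Z\times(K\amalg K').
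\]
Extend $\theta$ and the action of $\Gamma$ by the identity on $Z$. Let
$\varepsilon:E\to E_\infty$ be the epimorphism killing $F$. Then
$\varepsilon\gamma=\varepsilon$ for $\gamma\in\Gamma$, and
$\varepsilon\theta=\varepsilon$ on $\Lambda(E)$ because $\varepsilon(u)=1$.

We use index sets $I:=\{a_n,b_n\mid n\in\mathbf{N}\}$, all these symbols being
distinct, and $J:=\omega_1\times\Gamma$. Define $c:I\times J\to\Gamma$ by
\[
c(a_n,(\xi,\gamma)):=1,\qquad c(b_n,(\xi,\gamma)):=\gamma .
\]
Let $\lambda=(I',J')$ run through the pairs of finite subsets $I'\subset I$ and
$J'\subset J$, directed by inclusion. Put
\[
S:=(I\times J)\sqcup I\sqcup J\sqcup\{\infty\},\qquad
S_\lambda:=(I'\times J')\sqcup I'\sqcup J'\sqcup\{\infty\}.
\]
Define a retraction $r_\lambda:S\to S_\lambda$ as follows. It sends $(i,j)$ to $i$
if $i\in I'$ and $j\notin J'$, and to $j$ if $i\notin I'$ and $j\in J'$. It sends
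all other points outside $S_\lambda$ to $\infty$. Then $r_\lambda r_\mu=r_\lambda$
for $\lambda\le\mu$. A point of $I\times J$ has no preimage other than itself, and
all other preimages of a point of $I\sqcup J$ lie in $I\times J$. So every element
of $\varprojlim S_\lambda$ is eventually constant, and $S=\varprojlim S_\lambda$.
This makes $S$ a profinite space.

Let $X$ be one of $E,E_0,E_1$. For $s\in S\setminus\{\infty\}$ let $X(s)$ be a
copy of $X$, and put $X(\infty):=E_\infty$. Define
$\rho_{\lambda,s}:X(s)\to X(r_\lambda(s))$ by
\[
\rho_{\lambda,s}:=
\begin{cases}
\varepsilon & \text{if } r_\lambda(s)=\infty\ne s,\\
c(i,j) & \text{if } s=(i,j) \text{ and } r_\lambda(s)=j,\\
\mathrm{id} & \text{otherwise.}
\end{cases}
\]
Since $\varepsilon\gamma=\varepsilon$, we have
$\rho_{\lambda,r_\mu(s)}\rho_{\mu,s}=\rho_{\lambda,s}$ for $\lambda\le\mu$. These
maps therefore turn the finitely generated groups
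\[
\cG_\lambda(X):=\coprod_{s\in S_\lambda}X(s)
\]
into a surjective inverse system. Its limit $\cG(X)$ has weight $\aleph_1$, and
the maps $\rho_{\lambda,s}$ define embeddings $\iota_s:X(s)\to\cG(X)$. Our groups
are
\[
G:=\cG(E_0),\qquad H:=\cG(E_1).
\]

\begin{proposition}\label{rings}
$\Lambda(G)\cong\Lambda(H)$.
\end{proposition}

\begin{proof}
Apply $\theta$ to each factor $E_0(s)$ with $s\ne\infty$, and the identity to
$E_\infty$. This defines a homomorphism
$\cG_\lambda(E_0)\to V(\cG_\lambda(E_1))$, and so a homomorphism
$\theta_\lambda:\Lambda(\cG_\lambda(E_0))\to\Lambda(\cG_\lambda(E_1))$. Its
inverse is obtained from $\theta^{-1}$ in the same way. As
$\theta\gamma=\gamma\theta$ and $\varepsilon\theta=\varepsilon$, the
$\theta_\lambda$ commute with the transition maps. Pass to the limit.
\end{proof}

In order to tell the groups apart we first recover the set $S$ from them. Let $X$
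be $E_0$ or $E_1$, and write $L:=\cG(X)$ and $L_s:=\iota_s(X(s))$. We have
$X(s)=Z\times W(s)$, where $W(s)$ is one of $W_0$, $W_1$, $K\amalg K'$.

\begin{lemma}\label{limit}
\begin{enumerate}
\item[(i)] If $L_s\cap L_t^g\ne1$, then $s=t$ and $g\in L_s$.
\item[(ii)] Every subgroup $Q\cong P$ of $L$ is conjugate into some $L_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For all large $\lambda$ we have $s,t\in S_\lambda$, and the intersection has
non-trivial image in $\cG_\lambda(X)$. By Theorem \ref{products}(i), $s=t$ and the
image of $g$ lies in $X(s)$, which is the image of $L_s$. Hence $g\in L_s$.

(ii) As $Q$ is not procyclic, its image $Q_\lambda$ in $\cG_\lambda(X)$ is not
procyclic for large $\lambda$. By Theorem \ref{products}, $Q_\lambda$ is then
conjugate into $X(s_\lambda)$ for a unique $s_\lambda\in S_\lambda$. Uniqueness
gives $r_\lambda(s_\mu)=s_\lambda$, so that $s_\lambda$ is eventually equal to
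some $s\in S$. For large $\lambda$ the elements of $L$ whose image conjugates
$Q_\lambda$ into $X(s)$ form a non-empty closed set. These sets decrease, and a
point of their intersection conjugates $Q$ into $L_s$.
\end{proof}

Call a subgroup of $L$ \emph{$P$-maximal} if it is maximal among the subgroups
isomorphic to $P$. A \emph{frame of $L$} is an unordered pair of non-conjugate
$P$-maximal subgroups with non-trivial intersection. Any isomorphism $G\to H$
takes frames to frames.

\begin{lemma}\label{frames}
The $P$-maximal subgroups of $L$ are the conjugates of the groups
$\iota_s(Z\times D)$, where $s\in S$ and $D$ is $K$-maximal in $W(s)$. Each $s$
contributes exactly two conjugacy classes, and different points contribute
different classes. The frames of $L$ are the pairs
\[
\{\iota_s(Z\times D)^h,\ \iota_s(Z\times D')^h\}
\]
with $s\in S$, $h\in L$ and $\{D,D'\}$ a frame of $W(s)$. Such a pair determines
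$s$ and the conjugacy class of $\{D,D'\}$ in $W(s)$.
\end{lemma}

\begin{proof}
Let $Q\cong P$ be a subgroup of $Z\times W(s)$. Its image in $W(s)$ is abelian. It
is finite and non-trivial in case (a), and has $\Zp$-rank at least two in case
(b). By Theorem \ref{products} it lies in a $K$-maximal subgroup $D$, so that
$Q\le Z\times D$. In view of Lemma \ref{limit}(ii), every copy of $P$ in $L$ thus
lies in a conjugate of some $\iota_s(Z\times D)\cong P$.

By Lemma \ref{limit}(i), two such conjugates with non-trivial intersection lie in
the same conjugate $L_s^h$, and they determine $s$ and the coset $L_sh$. For the
same reason, non-trivial subgroups of $L_s$ that are conjugate in $L$ are
conjugate in $L_s$. Hence inclusion and conjugacy between these subgroups can be
read off in $L_s/\iota_s(Z)=W(s)$, and all the assertions follow.
\end{proof}

We call $s$ the \emph{support} of the frame. A frame of $H$ with support
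$s\ne\infty$ also has a \emph{position} in $T$, namely that of $\{D,D'\}$. It is
well defined by Lemmas \ref{position} and \ref{frames}.

\begin{proposition}\label{groups}
The groups $G$ and $H$ are not isomorphic.
\end{proposition}

\begin{proof}
Suppose that $\alpha:G\to H$ is an isomorphism. For $t\in S$ consider the frame
\[
\cF_t:=\{\iota_t(Z\times K),\ \iota_t(Z\times K')\}
\]
of $G$. All the maps $\rho_{\lambda,t}$ are the identity on $Z$, $K$ and $K'$.
Consequently
\begin{equation}\label{cont}
\text{the image of $\cF_t$ in $\cG_\lambda(E_0)$ depends only on $r_\lambda(t)$.}
\end{equation}
By Lemma \ref{frames}, the members of the frames $\alpha(\cF_t)$ represent each
conjugacy class of $P$-maximal subgroups of $H$ exactly once. So for every
$s\in S$ there is a unique $t(s)$ such that $\alpha(\cF_{t(s)})$ has support $s$.
For $s\ne\infty$ let $w(s)\in T$ be the position of this frame.

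\medskip
\noindent\emph{Claim: Let $s,s_1,s_2,\ldots\in S\setminus\{\infty\}$ and
$\gamma\in\Gamma$. Assume that, for each $\lambda$, we have
$r_\lambda(s_n)=r_\lambda(s)$ and $\rho_{\lambda,s_n}=\rho_{\lambda,s}\gamma$ for
all large $n$. Then $\gamma(w(s_n))$ converges to $w(s)$.}
\medskip

Put $t_n:=t(s_n)$. By \eqref{frame} and Lemma \ref{frames} we can write
\begin{equation}\label{framen}
\alpha(\cF_{t_n})=\{\iota_{s_n}(Z\times K^{v_n})^{h_n},\
\iota_{s_n}(Z\times K')^{h_n}\}
\end{equation}
with $v_n\in yW_1$ and $h_n\in H$, and then $w(s_n)=\pi(v_n)$. As $T$ is compact,
it is enough to show that every cluster point $w$ of the sequence
$\gamma(w(s_n))$ equals $w(s)$. Choose a subnet along which this sequence
converges to $w$, and along which $t_n$, $v_n$, $h_n$ converge to some $t\in S$,
$v\in yW_1$, $h\in H$. Then $w=\pi(\gamma(v))$.

Let $U$ be an open normal subgroup of $H$. For some $\lambda$, the subgroups $U$
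and $\alpha^{-1}(U)$ contain the kernels of $H\to\cG_\lambda(E_1)$ and
$G\to\cG_\lambda(E_0)$ respectively. By \eqref{cont}, the left side of
\eqref{framen} eventually agrees modulo $U$ with $\alpha(\cF_t)$. By assumption
$\iota_{s_n}$ eventually agrees modulo $U$ with $\iota_s\gamma$. So the right side
of \eqref{framen} eventually agrees modulo $U$ with the frame
\[
\{\iota_s(Z\times K^{\gamma(v)})^h,\ \iota_s(Z\times K')^h\}.
\]
This frame therefore agrees with $\alpha(\cF_t)$ modulo every $U$. One of the two
ways of matching their members works for a cofinal set of subgroups $U$, so the
two frames are equal. Hence $t=t(s)$ and $w(s)=\pi(\gamma(v))=w$. This proves the
Claim.

\medskip
We finish with the argument familiar from the Tychonoff plank. Fix $i\in I$. For
any sequence of distinct $j_n\in J$ the Claim applies to $s_n=(i,j_n)$, $s=i$ and
$\gamma=1$. Thus each neighbourhood of $w(i)$ contains $w(i,j)$ for all but
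finitely many $j$. As $T$ is metrizable, $w(i,j)=w(i)$ for all but countably many
$j$. Since $I$ is countable, there is $\xi\in\omega_1$ such that
\[
w(i,(\xi,\gamma))=w(i)\qquad\text{for all } i\in I,\ \gamma\in\Gamma .
\]
Now let $\gamma\in\Gamma$ and $j:=(\xi,\gamma)$. With $s=j$, the Claim applies to
the sequence $(a_n,j)$ and the element $1$, and also to the sequence $(b_n,j)$ and
the element $\gamma$. It gives
\[
\lim_n w(a_n)=w(j)=\lim_n\gamma(w(b_n)).
\]
The first limit $z\in T$ does not depend on $\gamma$. Taking $\gamma=1$ we see
that $w(b_n)$ converges to $z$. Then $\gamma(z)=z$ for all $\gamma\in\Gamma$,
which contradicts Lemma \ref{nofixed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{rings} and \ref{groups} it remains to verify (a) and (b).

(a) Identifying $K'$ with $K$ gives a split epimorphism $E_\infty\to P$, and hence
compatible split epimorphisms $\cG_\lambda(E_i)\to P=C_p\times C_p$. On a factor
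$Z\times W(s)$ the kernel is an open normal subgroup of $W(s)$ meeting the two
finite free factors trivially. It is free by Theorem \ref{products}(iii). By the
same theorem the kernel in $\cG_\lambda(E_i)$ is free. An inverse limit of free
pro-$p$ groups has cohomological dimension at most one, so the kernels of
$G\to P$ and $H\to P$ are free.

(b) The groups $\cG_\lambda(E)$ are torsion free, and so is $\cG(E)$. By Theorem
\ref{products}(ii), $G$ and $H$ are subgroups of $\cG(E)$. It is therefore enough
to realize $\cG(E)$. Following Mel'nikov \cite{Me}, we embed it in a free product
of two factors.

Let $B_\lambda$ be the free product of copies $F(s)$ of $F$, and $R_\lambda$ the
free pro-$p$ group on letters $x_s$, where $s\in S_\lambda\setminus\{\infty\}$.
Put $x_\infty:=1$. The maps $\rho_{\lambda,s}$ and $x_s\mapsto x_{r_\lambda(s)}$
make these groups into inverse systems, whose limits $B$ and $R$ are free pro-$p$
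groups of weight $\aleph_1$. Put
\[
M_\lambda:=Z\times(B_\lambda\amalg K\amalg K'),\qquad
M:=\varprojlim M_\lambda=Z\times(B\amalg K\amalg K').
\]
Each $E(s)$ with $s\in S_\lambda$ is naturally a subgroup of $M_\lambda$. Sending
$g\in E(s)$ to $g^{x_s}$ defines a homomorphism
$\cG_\lambda(E)\to M_\lambda\amalg R_\lambda$, which is injective by Lemma
\ref{copies} and Theorem \ref{products}(ii). These homomorphisms commute with the
transition maps, so $\cG(E)$ embeds in $M\amalg R$. By Theorem \ref{galois} we
need only realize $M$.

The same theorem realizes $B\amalg\Zp^3\amalg\Zp^3$. The kernel of the $p$-adic
cyclotomic character contains a copy of $\Zp^2$ in each of the two abelian
factors. It meets $B$ in a subgroup with second countable quotient; this subgroup
is free of weight $\aleph_1$, and so is isomorphic to $B$. By Theorem
\ref{products}(ii) we obtain a field $k$ of characteristic zero that contains all
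$p$-power roots of unity and has $\Gal(k)\cong B\amalg K\amalg K'$. Then
$\Gal(k((x)))$ contains $\Zp\times\Gal(k)\cong M$.
\end{proof}

\section{The finitely generated case}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $f:\Lambda(G)\to\Lambda(H)$ be an isomorphism, and let $\chi(g)$ be the
augmentation of $f(g)$. After composing $f$ with the automorphism
$g\mapsto\chi(g)^{-1}g$ of $\Lambda(G)$, we may assume that $f(G)\le V(H)$.

By the theorem of Herfort and Zalesskii \cite{HZ2}, $G$ is the fundamental pro-$p$
group of a finite connected graph of finite $p$-groups. Fix a maximal subtree.
Then $G$ is presented by the vertex groups $G_x$ and by letters $t_e$, one for
each edge, with $t_e=1$ for the edges of the subtree. For an edge $e$ from $x$ to
$z$, with boundary maps $\partial_0:G_e\to G_x$ and $\partial_1:G_e\to G_z$, the
relations are $\partial_0(g)^{t_e}=\partial_1(g)$ for $g\in G_e$.

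By Theorem \ref{weiss} there are $v_x\in V(H)$ such that $f_x(g):=f(g)^{v_x}$
defines a homomorphism $f_x:G_x\to H$. The unit $v_x^{-1}f(t_e)v_z$ conjugates
$f_x\partial_0$ to $f_z\partial_1$. By Lemma \ref{coleman} some $h_e\in H$ does
the same and has the same image under $\tau$. Proceeding along the subtree, choose
$c_x\in H$ with $c_x^{-1}h_ec_z=1$ for each of its edges. Then
\[
\varphi(g):=f_x(g)^{c_x}\quad(g\in G_x),\qquad \varphi(t_e):=c_x^{-1}h_ec_z
\]
respects the relations and defines a homomorphism $\varphi:G\to H$.

On the vertex groups $\tau\varphi=\tau f$, and for every edge
\[
\tau\varphi(t_e)=\tau f(t_e)+\tau(v_zc_z)-\tau(v_xc_x).
\]
Applied to the edges of the subtree, this shows that $\tau(v_xc_x)$ does not
depend on $x$. Hence $\tau\varphi=\tau f$ on $G$. The span of $f(G)$ is dense in
$\Lambda(H)$, so $\tau f(G)=H/\Phi(H)$. It follows that $\varphi$ is onto.

Thus $\psi:=f^{-1}\circ\Lambda(\varphi)$ is a surjective endomorphism of
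$\Lambda(G)$ preserving the augmentation, and hence the maximal ideal
$\mathfrak m$. Since $G$ is finitely generated, the rings
$\Lambda(G)/\mathfrak m^n$ are finite, and $\psi$ is bijective on each of them. As
$\bigcap_n\mathfrak m^n=0$, the map $\psi$ is injective. Then so is $\varphi$, and
$G\cong H$.
\end{proof}

\end{document}
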